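\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Dd}{\mathbb{D}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\cala}{\mathcal{A}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A short proof of the Stessin--Thomas theorem]
{A short proof of the Stessin--Thomas theorem on algebras with two
bounded generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stessin and Thomas determined when the algebra generated by a finite
Blaschke product and a bounded holomorphic function is dense in $H^p$,
and when its closure has finite codimension. We give a short proof of
their theorem for all $0<p\le\infty$. The case analysis at multiple
points of the Blaschke product is replaced by one growth estimate and
Riemann's removable singularity theorem. Both necessary conditions are
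obtained from a single test function.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a finite Blaschke product in the unit disk $\Dd$. The
polynomials in $B$ approximate in $H^2$ exactly those functions which are
constant on the level sets of $B$. How much of the space is recovered if
a second generator $g\in H^\infty$ is allowed?

For uniform approximation, with generators that are smooth up to the
unit circle $\Tt$, questions of this kind go back to Wermer \cite{We};
see also \cite{Bl}, \cite{SW}. There the decisive conditions are that the
generators separate points and have no common critical point. For merely
bounded generators this is not enough, as an example from \cite{ST}
shows. If $\chi$ is a singular inner function, then $z^2$ and
$z\chi(z^2)$ satisfy both conditions in $\Dd$, yet the odd part of every
polynomial in them is divisible by $\chi(z^2)$. Stessin and Thomas
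\cite{ST} found the exact answer for $\Cc[B,g]$. It is given by the inner
part of a product $\Gamma(g)$ of difference quotients of $g$.

The idea of our proof is already visible for $B(z)=z^2$, where
$\Gamma(g)(z)=(g(z)-g(-z))/2z$. For $f\in H^\infty$ we have
\[
f(z)\Gamma(g)(z)=\frac{f(-z)g(z)-f(z)g(-z)}{2z}
+\frac{f(z)-f(-z)}{2z}\,g(z).
\]
The two fractions are holomorphic functions of $w=z^2$ in the punctured
disk. One can check that their numerators vanish at the origin, and
tracking such cancellations for a general $B$ is the longest step in
\cite{ST}. But there is no need to do so. The trivial estimate shows that
the fractions are $O(|w|^{-1/2})$, and a single-valued holomorphic
function with such slow growth has a removable singularity. This argument
works at a critical point of any order.

\bigskip
\noindent{\bf Notations and statement of the theorem}
\medskip

Fix $g\in H^\infty$ and
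\[
B(z)=\prod_{j=1}^n\frac{a_j-z}{1-\bar a_jz},\qquad a_1,\dots,a_n\in\Dd .
\]
For $n=1$ the algebra $\Cc[B]$ is already dense, so we assume $n\ge2$.
Let $z,\varphi_1(z),\dots,\varphi_{n-1}(z)$ be the solutions of
$B(\zeta)=B(z)$. They are distinct for all but finitely many $z\in\Dd$,
and at such points we put, for $f\in H^\infty$,
\begin{equation}\label{Gamma}
\Gamma(f)(z)=\prod_{j=1}^{n-1}
\frac{f(z)-f(\varphi_j(z))}{z-\varphi_j(z)} .
\end{equation}
We shall see that $\Gamma(f)$ extends to a function in $H^\infty$. Denote
by $J$ the inner part of $\Gamma(g)$, with $J=0$ if $\Gamma(g)\equiv0$.
Unimodular constants count as finite Blaschke products.

Let $\cala=\Cc[B,g]$. For $0<p<\infty$, let $\overline{\cala}_p$ be its
closure in $H^p$. Let $\overline{\cala}_\infty$ be its closure under
bounded pointwise convergence, that is, the smallest subspace of
$H^\infty$ which contains $\cala$ and is stable under pointwise limits of
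uniformly bounded sequences. (This is the weak-star closure.)

\medskip
\noindent{\bf Theorem A} (Stessin and Thomas \cite[Theorem B]{ST}).
{\em Let $0<p\le\infty$. Then
\begin{enumerate}
\item $\Gamma(g)H^p\subset\overline{\cala}_p$;
\item $\overline{\cala}_p=H^p$ if and only if $\Gamma(g)$ is outer;
\item $\dim H^p/\overline{\cala}_p<\infty$ if and only if $J$ is a finite
Blaschke product.
\end{enumerate}}
\medskip

No result of \cite{ST} is assumed. From the theory of Hardy spaces we use
only boundary values, completeness, the density of $H^\infty$ in $H^p$,
and the inner-outer factorization \cite[Chapters 2 and 3]{Du}.

Section \ref{aux} contains the growth estimate and the identity which
follows from it. The necessary conditions are proved in Section
\ref{nec}, and the sufficient ones in Section \ref{suf}, where the proof
of Theorem A ends. In Section \ref{comp} we add two remarks and explain
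what is taken from earlier work.

\section{Auxiliary results}\label{aux}

\subsection{Level sets of $B$}

On $\Tt$ we have $|B'(z)|=\sum_j(1-|a_j|^2)/|z-a_j|^2>0$. Hence the set
$E$ of critical values of $B$ on $\overline\Dd$ is a finite subset of
$\Dd$. For $w\in\overline\Dd\setminus E$ the equation $B(\zeta)=w$ has
$n$ distinct solutions $\zeta_1,\dots,\zeta_n$, which are locally
conformal functions of $w$. They lie in $\Dd$ if $w\in\Dd$, and on $\Tt$
if $w\in\Tt$. Put
\[
\Delta_j=\prod_{l\ne j}(\zeta_j-\zeta_l),\qquad
M(w)=\sum_{j=1}^n\frac1{|\Delta_j|}.
\]

\begin{lemma}\label{removable}
If $\alpha$ is holomorphic in $\Dd\setminus E$ and $|\alpha|\le CM$ for
some constant $C$, then $\alpha$ extends to a function in $H^\infty$.
\end{lemma}

\begin{proof}
Let $Q(t)=\prod_j(1-\bar a_jt)$. The polynomial $Q(t)(B(t)-w)$ equals
$c\prod_j(t-\zeta_j)$, where $c=(-1)^n(1-w\bar a_1\cdots\bar a_n)$.
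Differentiating at $t=\zeta_j$ gives $Q(\zeta_j)B'(\zeta_j)=c\Delta_j$.
Since $|c|\le2$ and $Q$ has no zeros in $\overline\Dd$, we get, for
$w_0\in E$,
\[
|w-w_0|\,M(w)\le C'\sum_{j=1}^n
\left|\frac{B(\zeta_j)-w_0}{B'(\zeta_j)}\right| .
\]
As $w\to w_0$, the points $\zeta_j$ approach the finite set
$B^{-1}(w_0)$. The rational function $(B-w_0)/B'$ vanishes on this set,
because differentiation lowers the order of a zero by one. Thus
$(w-w_0)\alpha(w)\to0$, and the singularity at $w_0$ is removable by
Riemann's theorem. Finally, $M$ is continuous on
$\overline\Dd\setminus E$, so $\alpha$ is bounded near $\Tt$.
\end{proof}

\subsection{Auxiliary functions}

\begin{proposition}\label{identity}
For any $f,g\in H^\infty$ there are
$\alpha_0,\dots,\alpha_{n-1}\in H^\infty$ such that
\begin{equation}\label{repr}
f\,\Gamma(g)=\sum_{k=0}^{n-1}(\alpha_k\circ B)\,g^k .
\end{equation}
In particular, taking $f=1$, $\Gamma(g)\in H^\infty$ for every
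$g\in H^\infty$.
\end{proposition}

\begin{proof}
For $w\in\Dd\setminus E$ define $\alpha_k(w)$ by the following identity
between polynomials in $X$:
\begin{equation}\label{lagrange}
\sum_{k=0}^{n-1}\alpha_k(w)X^k=
\sum_{j=1}^n\frac{f(\zeta_j)}{\Delta_j}\prod_{l\ne j}\bigl(X-g(\zeta_l)\bigr).
\end{equation}
The right side does not depend on the numbering of the $\zeta_j$, so each
$\alpha_k$ is single-valued and holomorphic in $\Dd\setminus E$. Also
$|\alpha_k|\le\|f\|_\infty(1+\|g\|_\infty)^{n-1}M$. By Lemma
\ref{removable}, $\alpha_k\in H^\infty$.

Now let $B(z)\notin E$, and take $w=B(z)$, $\zeta_1=z$ and $X=g(z)$ in
\eqref{lagrange}. The terms with $j\ne1$ contain the factor
$X-g(\zeta_1)=0$, and the term with $j=1$ is $f(z)\Gamma(g)(z)$.
\end{proof}

\subsection{The closures}

We record the standard fact that
\begin{equation}\label{closures}
\overline{\cala}_\infty\subset\overline{\cala}_p,\qquad 0<p<\infty .
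\end{equation}
Indeed, let $s=\max(p,2)$. Then $\overline{\cala}_p\cap H^s$ is a
norm-closed, hence weakly closed, subspace of the reflexive space $H^s$.
Bounded pointwise convergence implies weak convergence in $H^s$, so
$\overline{\cala}_p\cap H^\infty$ is stable under bounded pointwise
limits.

\section{Necessary conditions for density and finite codimension}\label{nec}

\begin{proposition}\label{divides}
Let $0<p<\infty$ and $q=p/(n-1)$. If
$f\in\overline{\cala}_p\cap H^\infty$, then $\Gamma(f)\in JH^q$.
\end{proposition}

\begin{proof}
First let $f=P(B,g)$, where $P$ is a polynomial. Since
$B\circ\varphi_j=B$ and $P$ is Lipschitz on bounded sets,
$|f-f\circ\varphi_j|\le C|g-g\circ\varphi_j|$. Hence
$|\Gamma(f)|\le C^{n-1}|\Gamma(g)|$, and so
$\Gamma(f)\in\Gamma(g)H^\infty\subset JH^q$.

In general, take $f_\nu\in\cala$ with $f_\nu\to f$ in $H^p$. Cover $\Tt$
by finitely many closed arcs $I$, near each of which the $\varphi_j$ can
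be chosen as conformal maps. These maps send $I$ into $\Tt$ and preserve
nontangential approach, and $|\varphi_j'|$ and $|z-\varphi_j(z)|$ are
bounded below on $I$. Therefore \eqref{Gamma} holds for the boundary
values almost everywhere on $I$. By a change of variable, each of the
$n-1$ factors of $\Gamma(f_\nu)$ converges in $L^p(I)$ to the
corresponding factor of $\Gamma(f)$. By H\"older's inequality the
products converge in $L^q(I)$. Thus $\Gamma(f_\nu)\to\Gamma(f)$ in $H^q$,
and it remains to note that $JH^q$ is closed.
\end{proof}

\begin{theorem}\label{necessary}
Let $0<p\le\infty$. If $\overline{\cala}_p$ has codimension $m<\infty$ in
$H^p$, then $J$ is a finite Blaschke product of degree at most $mn(n-1)$.
In particular, if $m=0$, then $\Gamma(g)$ is outer.
\end{theorem}

\begin{proof}
The functions $z,zB,\dots,zB^m$ are linearly dependent modulo
$\overline{\cala}_p$. So $f=z\,r(B)$ belongs to $\overline{\cala}_p$ for
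some polynomial $r\ne0$ of degree at most $m$. Every difference quotient
in \eqref{Gamma} equals $r(B)$ for this $f$, whence
\[
\Gamma(f)=r(B)^{n-1}.
\]
This function is holomorphic across $\Tt$ and has at most $mn(n-1)$ zeros
in $\Dd$, so its inner part is a finite Blaschke product of at most that
degree. By Proposition \ref{divides}, $J$ is nonzero and divides this
inner part. (If $p=\infty$, then $f\in\overline{\cala}_2$ by
\eqref{closures}, and we apply the proposition with exponent $2$.)
\end{proof}

\section{Sufficient conditions, proof of the main theorem}\label{suf}

\begin{theorem}\label{sufficient}
For every $0<p\le\infty$ we have $JH^p\subset\overline{\cala}_p$.
\end{theorem}

\begin{proof}
In \eqref{repr} replace each $\alpha_k$ by its Fej\'er means. These are
polynomials which tend to $\alpha_k$ boundedly and pointwise in $\Dd$.
Hence $\Gamma(g)H^\infty\subset\overline{\cala}_\infty$.

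We may assume that $J\ne0$. Write $\Gamma(g)=JF$, with $F$ outer and
$F(0)>0$. Let $F_\nu$ be the outer function with $F_\nu(0)>0$ and
$|F_\nu|=\max(|F|,1/\nu)$ on $\Tt$. Then $1/F_\nu\in H^\infty$ and
$|F/F_\nu|\le1$. Dominated convergence in the integral formula for an
outer function gives $F/F_\nu\to1$ pointwise. So, for $f\in H^\infty$,
the function $Jf$ is the bounded pointwise limit of $\Gamma(g)f/F_\nu$.
Thus $JH^\infty\subset\overline{\cala}_\infty$. The case $p<\infty$
follows from \eqref{closures} and the density of $H^\infty$ in $H^p$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Since $\Gamma(g)H^p\subset JH^p$, Theorem \ref{sufficient} gives (1). If
$J$ is a finite Blaschke product of degree $d$, then $JH^p$ has
codimension $d$, and $d=0$ when $\Gamma(g)$ is outer. So Theorem
\ref{sufficient} also gives the ``if'' parts of (2) and (3). The ``only
if'' parts are Theorem \ref{necessary}.
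\end{proof}

\section{Complements}\label{comp}

Nothing in this section is needed for Theorem A.

\medskip
\noindent{\bf The disk algebra.}
If $f$ and $g$ belong to the disk algebra $A(\overline\Dd)$, then
\eqref{lagrange} shows that the $\alpha_k$ do too, and their Fej\'er means
converge uniformly. Hence the uniform closure of $\cala$ contains
$\Gamma(g)A(\overline\Dd)$. This is \cite[Theorem E(1)]{ST}.

\medskip
\noindent{\bf The closure for $p=\infty$.}
We reached $\Gamma(g)H^\infty$ from $\cala$ by one passage to the limit,
and $JH^\infty$ by two. The following example shows that Theorem A(2)
would be false if $\overline{\cala}_\infty$ meant only the set of bounded
pointwise limits of sequences from $\cala$.

Let $\theta$ be a Blaschke product whose zeros accumulate at every point
of $\Tt$. Its cluster set at each point of $\Tt$ is $\overline\Dd$
\cite[Theorem II.6.6]{Ga}. Hence the cluster set of $u=(1+\theta)^3$ at
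each point of $\Tt$ contains $\overline\Dd$. Take $B(z)=z^2$ and
$g(z)=zu(z^2)$. Then $\Gamma(g)=u(z^2)$ is outer, because
$\operatorname{Re}(1+\theta)>0$.

For $f\in\cala$ we have $\Gamma(f)=R(z^2,u(z^2))$, where $R(w,X)$ is a
polynomial with $R(w,0)=0$. Schwarz's lemma gives
$\|\Gamma(f)\|_\infty\le\|f\|_\infty$. Passing to cluster values, we get
$|R|\le\|f\|_\infty$ on $\Tt\times\overline\Dd$, and therefore on
$\overline\Dd\times\overline\Dd$. By Schwarz's lemma in $X$,
\[
|\Gamma(f)(z)|\le\|f\|_\infty\,|u(z^2)|\qquad\text{whenever }|u(z^2)|\le1 .
\]
Since $\Gamma(z)=1$ and $\inf_\Dd|u|=0$, no uniformly bounded sequence in
$\cala$ tends pointwise to $z$.

\bigskip
\noindent{\bf Comparison with previous results}
\medskip

The function $\Gamma$, the interpolation polynomial \eqref{lagrange} and
the plan of proving \eqref{repr} are due to Stessin and Thomas. In
\cite[Section 8]{ST} the singularities of the coefficients are removed in
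three cases. Hermite interpolation is used when $g$ is injective near the
level set, terms are paired when the multiplicities are at most two, and
a general $B$ is approximated by products of the latter kind. The
holomorphy of $\Gamma(g)$ is proved separately in \cite[Section 2]{ST},
by means of symmetric functions and power series. Lemma \ref{removable}
replaces all of these arguments.

Proposition \ref{divides} is the part of
\cite[Lemma 3 and Proposition 4]{ST} that we need. Its limiting step uses
the same H\"older estimate, but the closedness of $JH^q$ takes the place
of an argument with singular measures. In \cite[Theorem 5]{ST} the
singular factor and the zeros of $\Gamma(g)$ are treated separately, the
zeros through a geometric description and an associated family of linear
functionals. The test function $z\,r(B)$ handles both at once, along with
the case $\Gamma(g)\equiv0$.

The principles behind Section \ref{aux} are classical. Lemma
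\ref{removable} is a form of the fact that the trace of a holomorphic
differential under a branched covering is holomorphic
\cite[Chapter VIII]{Mi}. Lagrange interpolation combined with Riemann's
theorem is the usual way to construct universal denominators on analytic
sets \cite{Na}, and \eqref{repr} is an analytic counterpart of the
Euler--Dedekind formula for the conductor \cite[Chapter III, \S6]{Se}.
The truncation of the outer factor in Theorem \ref{sufficient} is also
standard. Later work on generators of such algebras includes \cite{MS},
\cite{AM} and \cite{DEY}, under different hypotheses on the generators.
We know of no earlier proof of Theorem A other than the one in \cite{ST}.

\end{document}
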